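\documentclass[aps,prl,twocolumn,letterpaper,amsmath,amssymb]{revtex4}

\newcommand{\CLs}{\mathrm{CL}_s}
\newcommand{\Mo}{M_{\rm obs}}
\newcommand{\Me}{M_{\rm exp}}

\begin{document}

\title{Triangulating the $T$ quark with ATLAS and CMS together}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best mass limit on a vector-like quark $T$ that holds for every mixture of $T\to Wb$, $tZ$ and $tH$ decays is 1.48~TeV. We raise it by combining the CMS search that sets it with three ATLAS searches. We bound the signal from below by published benchmarks and replace the $\CLs$ criterion by an additive score, which can be minimized over the whole branching ratio triangle. In the Gaussian approximation, with stated ranges for the mass dependence of the limits and for the overlap between searches, we find $m_T>1.50$~TeV at 95\% confidence level for all branching ratios. The limit is 1.51~TeV if BR($tZ$)=BR($tH$), and 1.58~TeV for the doublet mixture.
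\end{abstract}

\maketitle

\section{Introduction}

A vector-like quark $T$ of charge $2/3$ appears in many models that stabilize the Higgs boson mass. Its pair production is fixed by QCD, but its branching ratios
\[
(w,z,h)=\big({\rm BR}(Wb),\,{\rm BR}(tZ),\,{\rm BR}(tH)\big)
\]
depend on the model. A general mass limit must therefore hold on the whole triangle $w+z+h=1$.

Rao and Whiteson obtained such a limit, $m_T>415$~GeV, by reinterpreting an ATLAS search at a few points and interpolating between them~\cite{rw}. The experiments have since raised it to 687~GeV~\cite{cms8}, to 1.31~TeV~\cite{atlascomb}, and most recently to 1.48~TeV~\cite{cms}. Dedicated ATLAS searches reach 1.60--1.70~TeV at the three corners~\cite{atlasW,atlasZ,atlasH}, but they are weaker in the interior. For the singlet mixture $(\frac12,\frac14,\frac14)$ the best limit is still 1.48~TeV~\cite{atlasH}. Selecting the most sensitive search at each point, as in Ref.~\cite{vlqbounds}, therefore leaves the general limit where it is. We know of no combination of the two experiments over the triangle.

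Several ingredients of our combination are known. Expressing a signal through templates that an experiment has already tested is the method of Ref.~\cite{basis}. Rebuilding a Gaussian likelihood from observed and expected limits was done in Ref.~\cite{acg}. Discarding final states of unknown efficiency is standard in simplified-model tools~\cite{smodels}, and Ref.~\cite{xqcat} builds heavy-quark signals from their individual final states.

In this paper we use the templates as a one-sided bound, so that no fit or interpolation in the branching ratios is needed. We also derive an additive condition for exclusion. Together these give a limit of 1.50~TeV on the entire triangle. The gain is modest, 20~GeV in mass or 11\% in cross section, and it is conditional on assumptions A1--A4 below. We use no simulation, and every step can be checked with a table of the normal distribution.

\section{Direct Searches}

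All inputs use the full 13~TeV data set and assume a narrow, promptly decaying $T$. We write $\Mo$ and $\Me$ for the observed and median expected 95\% CL mass limits. Masses are in TeV throughout.

The CMS search~\cite{cms} combines single-lepton, same-sign and multilepton events. It finds $\Mo\ge1.48$ for all branching ratios, and $\Mo=1.49$ for the doublet mixture $(0,\frac12,\frac12)$. Its map of expected limits (Fig.~10 of Ref.~\cite{cms}) is drawn on a scale from 1.36 to 1.54. We allow $\Me$ to take any value in this range at every point.

From ATLAS we keep the $T\bar T$ benchmarks whose \emph{expected} reach is at least 1.48. They are listed in Table~\ref{tab:in}. They come from a single-lepton $Wb$ search~\cite{atlasW}, a $tZ$ search with two or more leptons~\cite{atlasZ}, and a single-lepton $tH$ search~\cite{atlasH}, which supplies two of them. The less sensitive singlet benchmarks and the missing-momentum search~\cite{atlasmet} are not used.

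\begin{table}[t]
\caption{Inputs. The last three columns are bounds at $m=1.50$ derived from Eq.~(\ref{eq:nu}) and Table~\ref{tab:u}. The two entries marked $\dagger$ are quoted from memory and were not rechecked against the publications; their effect is assessed below.}
\label{tab:in}
\begin{tabular}{lcccccc}
\hline\hline
Row & $(w,z,h)$ & $\Mo$ & $\Me$ & $\nu\ge$ & $u\le$ & $x\le$\\
\hline
$W$~\cite{atlasW} & $(1,0,0)$ & 1.70 & $1.57^\dagger$ & 2.418 & 1.328 & $-1.19$\\
$Z$~\cite{atlasZ} & $(0,1,0)$ & 1.60 & $1.57^\dagger$ & 2.418 & 1.792 & $-0.26$\\
$H$~\cite{atlasH} & $(0,0,1)$ & 1.66 & 1.61 & 2.726 & 1.687 & $-0.44$\\
$d$~\cite{atlasH} & $(0,\frac12,\frac12)$ & 1.56 & 1.48 & 1.752 & 1.542 & $-0.72$\\
$C$~\cite{cms} & any & $\ge1.48$ & 1.36--1.54 & 0.894 & 2.743 & $1.02$\\
\hline\hline
\end{tabular}
\end{table}

\section{Reinterpreting the searches}

Let $n$ be the vector of bin counts in one search and $b$ its expected background. The two quarks decay independently, so the signal at mass $m$ is
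\begin{equation}
s=\sum_{i,j}\beta_i\beta_j\,s^{ij}(m),\qquad \beta=(w,z,h),
\end{equation}
where $s^{ij}=s^{ji}$ is the template for the pair of decays $i,j$. We make four assumptions.

\smallskip
\noindent\textbf{A1.} The counts are Gaussian, with a covariance $\Sigma$ that does not depend on the signal. The published limits are the $\CLs$ limits~\cite{read,junk} of this model. We write $\langle p,q\rangle=p^{\rm T}\Sigma^{-1}q$.

\smallskip
\noindent\textbf{A2.} Within each search $\langle s^{ij},s^{kl}\rangle\ge0$. That is, no final state is fitted as a negative amount of another. This is automatic if $\Sigma$ is diagonal, since yields are non-negative.

\smallskip
\noindent\textbf{A3.} For each row of Table~\ref{tab:in}, the predicted cross section $\sigma$ and its upper limits satisfy
\begin{equation}
\frac{\sigma}{\sigma_{\rm obs}}=e^{k(\Mo-m)},\qquad
\frac{\sigma}{\sigma_{\rm exp}}=e^{k(\Me-m)}
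\end{equation}
over the masses involved, with $3\le k\le5.6$. The slope $k$ may differ between rows and, for CMS, between points of the triangle. We always take the least favorable value.

\smallskip
\noindent\textbf{A4.} The searches are independent, except that the statistics taken from the two single-lepton ATLAS searches may have any correlation coefficient between 0 and $1/4$.

\smallskip
The range in A3 is chosen as follows. The cross section is 3.5, 2.0, 1.15 and 0.67~fb at $m=1.4$, 1.5, 1.6 and 1.7~\cite{cmshad}, so its logarithmic slope is 5.4--5.6. Hence $k=5.6$ describes a cross-section limit that is flat in mass, and $k=3$ one that improves by about 22\% per 100~GeV.

A flat limit alone would be too optimistic. With $k=5.6$, the $WbWb$ events of row $W$ would exclude a singlet up to $1.70-(\ln4)/k=1.45$, beyond the published 1.36~\cite{atlasW}. With $k=3$ they reach only 1.24.

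As for A4, the $tZ$ search is separated from the other two ATLAS searches by lepton multiplicity. ATLAS was also able to combine the earlier versions of the $Wb$ and $tH$ searches as independent samples~\cite{atlascomb}.

For a benchmark with signal $s_a$, define its sensitivity and observed fluctuation,
\[
\nu=\sqrt{\langle s_a,s_a\rangle},\qquad x=\langle s_a,n-b\rangle/\nu .
\]
With $\Phi$ the normal distribution function, $\CLs=\Phi(x-\nu)/\Phi(x)$~\cite{cowan}. This equals 0.05 when $\nu$ equals
\begin{equation}
u(x)=x+\Phi^{-1}\big(1-0.05\,\Phi(x)\big).
\end{equation}
The function $u$ is increasing, because $\Phi$ is log-concave, and $u(0)=1.96$. The two published masses therefore determine $\nu$ and $x$ through
\begin{equation}
\nu=1.96\,e^{k(\Me-m)},\qquad u(x)=1.96\,e^{k(\Me-\Mo)}.
\label{eq:nu}
\end{equation}

Table~\ref{tab:u} evaluates $u(x)$ over the range we need. It also shows that the combination $0.758u^2-xu$ is nearly constant. We use the resulting numerical bound
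\begin{equation}
xu\le0.758\,u^2-2.90,\qquad 0.93\le u\le2.744 .
\label{eq:line}
\end{equation}

\begin{table}[t]
\caption{The function $u(x)$ and $\gamma=0.758u^2-xu$.}
\label{tab:u}
\begin{tabular}{rcc|rcc}
\hline\hline
$x$ & $u$ & $\gamma$ & $x$ & $u$ & $\gamma$\\
\hline
$-2.50$ & 0.922 & 2.951 & $-0.26$ & 1.796 & 2.913\\
$-2.00$ & 1.052 & 2.942 & $0.00$ & 1.960 & 2.912\\
$-1.50$ & 1.212 & 2.933 & $0.25$ & 2.132 & 2.912\\
$-1.19$ & 1.331 & 2.927 & $0.50$ & 2.317 & 2.912\\
$-0.72$ & 1.544 & 2.919 & $0.75$ & 2.516 & 2.913\\
$-0.44$ & 1.692 & 2.915 & $1.02$ & 2.745 & 2.910\\
\hline\hline
\end{tabular}
\end{table}

\subsection{A combined test}

In each search $e$ we choose a template $t_e$ such that both $t_e$ and the remainder $s_e-t_e$ are non-negative combinations of the $s^{ij}_e$. The choice does not involve the observed counts. Put
\[
S_e=\langle t_e,n_e-b_e\rangle,\qquad I_e=\langle t_e,t_e\rangle,
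\]
and let $S$ and $I$ be their sums over the four searches. Our test statistic is $S$. Let $V$ be its variance, and define $\theta=I/V$ and
\[
\mathcal C(S,I)=\frac{\Phi\big((S-I)/\sqrt I\big)}{\Phi\big(S/\sqrt I\big)} .
\]

\smallskip
\noindent\textbf{Lemma 1.} \emph{The test based on $S$ has $\CLs\le\mathcal C(\theta S,\theta I)$.}

\smallskip
\noindent\emph{Proof.} The mean of $S$ is zero for background alone. With signal it is $\mu=I+\sum_e\langle t_e,s_e-t_e\rangle$, which is at least $I$ by A2. Thus
\[
\CLs=\frac{\Phi\big((S-\mu)/\sqrt V\big)}{\Phi\big(S/\sqrt V\big)}
\le\frac{\Phi\big((S-I)/\sqrt V\big)}{\Phi\big(S/\sqrt V\big)},
\]
and the last ratio is $\mathcal C(\theta S,\theta I)$. \hfill$\square$

\smallskip
\noindent\textbf{Lemma 2.} \emph{If $S\le2.6$ and $0.77I-S\ge3$, then $\mathcal C(S,I)\le0.05$.}

\smallskip
\noindent\emph{Proof.} Completing the square shows that $\mathcal C$ is the probability of $\tau>1$ under the density proportional to $e^{S\tau-I\tau^2/2}$ on $\tau\ge0$. Raising $I$ multiplies this density by a decreasing function, so $\mathcal C$ decreases with $I$.

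If $S\le-3$, then $\mathcal C\le e^{S}<0.05$. Otherwise we may lower $I$ until $S=0.77I-3$, and then $0<I<7.29$. On this line, $\mathcal C\le0.05$ is equivalent to $F(I)\ge0$, where
\[
F(I)=\int_0^\infty q(\tau)\,e^{-3\tau}e^{-I(\tau-0.77)^2/2}\,d\tau ,
\]
with $q=1$ for $\tau<1$ and $q=-19$ for $\tau>1$.

Change variable to $\xi=|\tau-0.77|$. Then $F$ is a Laplace transform in $\xi^2/2$, with weight proportional to
\[
e^{3\xi}\,\mathbf 1_{\xi<0.77}+e^{-3\xi}\,q(0.77+\xi).
\]
This weight changes sign three times, at $\xi=0.23$, $(\ln19)/6$ and $0.77$. A Laplace transform has no more zeros than its weight has sign changes~\cite{polya}, so $F$ has at most three positive zeros.

We now determine the sign of $F$ at four places:
\begin{itemize}
\item $F(0)=(1-20e^{-3})/3>0$.
\item At $I=7.29$, $\mathcal C=0.04163/0.83345<0.05$, so $F>0$.
\item At $I=9$, $\mathcal C=0.04551/0.90490>0.05$, so $F<0$.
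\item For large $I$ the integral concentrates at $\tau=0.77$, so $F>0$.
\end{itemize}
Two zeros therefore lie above 7.29. A negative value of $F$ in $(0,7.29)$ would require two more, which is impossible. \hfill$\square$

\smallskip
We call $D_e=0.77I_e-S_e$ the \emph{score} of a search. The total score is $D=\sum_eD_e$.

Let $J=I_W+I_H$ be the contribution of the two single-lepton ATLAS searches to $I$. By A4,
\[
0\le V-I\le\tfrac12\sqrt{I_WI_H}\le J/4 .
\]
Hence $\theta\le1$, and $\theta D\ge3$ holds whenever $(D-3)I\ge3J/4$. The two lemmas then show that a point is excluded at 95\% CL if
\begin{equation}
S\le2.6\quad\text{and}\quad(D-3)\,I\ge\tfrac34J .
\label{eq:crit}
\end{equation}

A benchmark scaled by a factor $c$ has $I_e=c^2\nu^2$ and $S_e=c\nu x$. We now bound the four scores at $m=1.50$, using Table~\ref{tab:in}.

\subsection{Decays to $tZ$}

In the ATLAS $tZ$ search we keep the events in which both quarks decay to $tZ$, so that $t=z^2s^{ZZ}$. Row $Z$ gives
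\begin{equation}
D_Z\ge f_Z(z)\equiv4.50z^4+0.62z^2 .
\end{equation}

\subsection{Decays to $tH$ and $tZ$}

The ATLAS $tH$ search provides two benchmarks, $s^{HH}$ and
\[
s_d=\tfrac14\big(s^{ZZ}+2s^{ZH}+s^{HH}\big).
\]
With $y=\min(z,h)$ we take
\[
t=4y^2s_d+(h^2-y^2)\,s^{HH}.
\]
The remainder consists of $(z^2-y^2)s^{ZZ}+2(zh-y^2)s^{ZH}$ and the terms with a $Wb$ decay. All of its coefficients are non-negative.

By A2, $\langle s_d,s^{HH}\rangle\ge\nu_H^2/4$. Therefore
\begin{align*}
I_H&\ge16y^4\nu_d^2+(h^4-y^4)\,\nu_H^2,\\
S_H&=4y^2\nu_dx_d+(h^2-y^2)\,\nu_Hx_H .
\end{align*}
Rows $H$ and $d$ give $D_H\ge f_H(h)+f_d(y)$, where
\begin{equation}
f_H=5.72h^4+1.19h^2,\qquad f_d=32.0y^4+3.85y^2 .
\end{equation}

\subsection{Decays with $Wb$}

In the ATLAS $Wb$ search we take $t=w^2s^{WW}$. Row $W$ gives
\begin{equation}
D_W\ge f_W(w)\equiv4.50w^4+2.87w^2 .
\end{equation}

Write $D_A=D_W+D_Z+D_H$ for the ATLAS score. Rows $W$, $H$ and $d$ all have $x\le-0.44$. The triangle inequality for the norm of $t$ then gives
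\[
-S_W-S_H\ge0.44\big(\sqrt{I_W}+\sqrt{I_H}\big)\ge0.44\sqrt J .
\]
Since $D_Z\ge0$, we obtain a second bound,
\begin{equation}
D_A\ge0.77J+0.44\sqrt J .
\label{eq:J}
\end{equation}

\subsection{All decays in the CMS search}

CMS covers the whole triangle, so we take $t=s$. Equation~(\ref{eq:nu}) gives $0.80\le I_C=\nu^2\le6.02$.

Let $\rho=0.894$, which is just below $e^{-5.6\times0.02}$. Since $\Mo\ge1.48$, we have $u\le\nu/\rho$. Thus $x\le x'$, where $x'$ is defined by $u(x')=\nu/\rho$. Here $1\le\nu/\rho\le2.744$, so $x'\le1.02$ and $S_C\le2.51$.

Applying Eq.~(\ref{eq:line}) at $x'$ gives
\begin{align}
D_C&\ge2.90\rho-(0.758/\rho-0.77)\,I_C\nonumber\\
&\ge2.592-0.078\,I_C .
\label{eq:cms}
\end{align}
This covers the least favorable case, in which the CMS limit of 1.48 reflects an excess of one standard deviation. In every case $D_C\ge2.12$.

\section{Limits in the branching ratio triangle}

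\noindent\textbf{Result.} \emph{Given Table~\ref{tab:in} and A1--A4, the combined test excludes $1.48\le m\le1.50$ at 95\% CL for all branching ratios.} Lower masses are already excluded by Ref.~\cite{cms}.

\smallskip
\noindent\emph{Proof.} First let $m=1.50$. Each function $f$ is convex and so lies above its tangent of slope 2.64. For $v\ge0$,
\begin{align*}
f_W(v)&\ge2.64v-0.506 &&(0.338),\\
f_Z(v)&\ge2.64v-0.886 &&(0.484),\\
f_H(v)+f_d(v)&\ge2.64v-0.273 &&(0.178),\\
f_Z(v)+f_d(v)&\ge2.64v-0.293 &&(0.188),\\
f_H(v)&\ge2.64v-0.722 &&(0.416).
\end{align*}
The points of tangency are given in parentheses.

If $h\le z$, we add the first three lines at $v=w,z,h$ and use $w+z+h=1$. This gives $D_A\ge0.975$. If $z\le h$, the first, fourth and fifth lines give $D_A\ge1.119$. Hence
\begin{equation}
D_A\ge0.975\quad\text{on the whole triangle,}
\label{eq:DA}
\end{equation}
and $D\ge2.12+0.975>3$.

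It remains to check Eq.~(\ref{eq:crit}). The ATLAS terms in $S$ are not positive, so $S\le2.51$. Since $I\ge I_C+J$, Eq.~(\ref{eq:cms}) shows that it suffices to prove
\begin{equation}
(D_A-0.408-0.078I_C)(I_C+J)\ge\tfrac34J .
\label{eq:final}
\end{equation}
The left side is concave in $I_C$, so only the endpoints $I_C=0.80$ and $I_C=6.02$ need checking.

For $J\le0.8$, Eq.~(\ref{eq:DA}) bounds the left side at the two endpoints from below by
\[
0.504\,(0.80+J)\quad\text{and}\quad0.097\,(6.02+J).
\]
Both are linear in $J$ and exceed $3J/4$ at $J=0$ and at $J=0.8$.

For $J\ge0.8$, Eq.~(\ref{eq:J}) gives $D_A\ge0.77J+0.393$. The lower bounds become
\[
1.60\,(0.77J-0.078)\quad\text{and}\quad6.82\,(0.77J-0.485).
\]
Both exceed $3J/4$ at $J=0.8$ and grow faster than it. This proves Eq.~(\ref{eq:final}).

Now let $1.48\le m<1.50$. Each ATLAS $\nu$ is larger and each $x$ is unchanged, so the ATLAS bounds still hold. For CMS we take $t=e^{-k(1.50-m)}s$, which reproduces the values of $S_C$ and $I_C$ at $m=1.50$. The same argument applies. \hfill$\square$

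\smallskip
\emph{Equal $tZ$ and $tH$ fractions.} A single heavy multiplet has $z\simeq h$~\cite{handbook}, so the line $z=h=y$ is of special interest. It contains both the singlet and the doublet. At $m=1.51$, Eq.~(\ref{eq:nu}) gives $\nu_W,\nu_Z\ge2.346$ and $\nu_d\ge1.656$. Using tangents at $w=0.413$ and $y=0.293$,
\begin{align*}
D_A&\ge4.23w^4+2.79w^2+38.0y^4+5.37y^2\\
&\ge(3.5w-0.847)+(7y-1.311)>1.34 .
\end{align*}
Row $H$ does not enter on this line, so 0.72 replaces 0.44 in Eq.~(\ref{eq:J}). For CMS, $\rho=0.8453$ gives
\[
D_C\ge2.451-0.127I_C,\qquad0.71\le I_C\le5.38,
\]
and $S_C<2.4$.

The two endpoint conditions are now
\begin{align*}
(D_A-0.64)(0.71+J)&\ge\tfrac34J,\\
(D_A-1.233)(5.38+J)&\ge\tfrac34J .
\end{align*}
For $J\le0.88$ they follow from $D_A\ge1.34$. For $J\ge0.88$ they follow from $D_A\ge0.77J+0.675$. Lower masses are treated as before, so $m_T>1.51$ on this line.

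\smallskip
\emph{The doublet mixture.} Here $w=0$, so there is no overlap and $\theta=1$. For a benchmark used with $c=1$, put $r=\nu/u=e^{k(\Mo-m)}$. Equation~(\ref{eq:line}) gives
\[
D_e\ge r\,\big[2.90-(0.758-0.77r)\,u^2\big].
\]
In the ranges below, this bound is smallest at the least $r$ and the greatest $u$. For $1.56\le m\le1.58$:
\begin{itemize}
\item CMS has $r\ge0.604$ and $u\le2.594$, so $D_C\ge0.56$.
\item Row $d$ has $r\ge0.894$ and $u\le1.542$, so $D_H\ge2.44$.
\item Row $Z$ has $c=1/4$ and $\nu\ge1.853$, so $D_Z\ge0.28$.
\end{itemize}
The total score is at least 3.28. CMS also has $r\le0.82$, so $S<2.6$. Lemma~2 extends the published limit from 1.56 to 1.58. As in Ref.~\cite{atlasH}, only the $T$ is counted, not its doublet partner. Table~\ref{tab:sum} collects the three limits.

\begin{table}[t]
\caption{Lower limits on $m_T$ in TeV at 95\% CL. The new limits assume A1--A4 and hold for all slopes, correlations and CMS expected limits in the stated ranges.}
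\label{tab:sum}
\begin{tabular}{lcc}
\hline\hline
Branching ratios & Previous best & This work\\
\hline
Whole triangle & 1.48~\cite{cms} & 1.50\\
Whole line $z=h$, including singlet & 1.48~\cite{cms} & 1.51\\
Doublet, $(0,\frac12,\frac12)$ & 1.56~\cite{atlasH} & 1.58\\
\hline\hline
\end{tabular}
\end{table}

\smallskip
\emph{Sensitivity to the inputs.} The following are estimates and are not part of the proof. Near $m=1.50$, a change of 0.1 in the score moves the limit by 2--3~GeV. Raising both entries marked $\dagger$ by 30~GeV would lower the minimum of $D_A$ by about 0.14, or 3--4~GeV in mass. The published masses are rounded to 10~GeV, and the rounding of the CMS value affects the old and new general limits in nearly the same way.

All four ATLAS benchmarks have $\Mo>\Me$. These deficits supply about two thirds of $D_A$ at its minimum, near $(0.34,0.48,0.18)$. Our rule for selecting benchmarks refers only to expected limits, but it was fixed after the data were public, and the omitted benchmarks need not share the deficits.

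We have not tested A1--A4 against the experimental likelihoods. At $m=1.50$, A3 serves only to bound $\nu=1.96\,\sigma/\sigma_{\rm exp}$ and $u=1.96\,\sigma_{\rm obs}/\sigma_{\rm exp}$. These bounds can be compared directly with the experiments' limit curves.

\section{Conclusions}

We have combined four ATLAS and CMS searches for $T\bar T$ production over the continuum of branching ratios, using only their published mass limits. A one-sided template bound and an additive exclusion score reduce the combination to a few inequalities for convex quartic polynomials.

Under the stated assumptions, $m_T>1.50$~TeV at 95\% CL everywhere in the triangle, compared with the previous 1.48~TeV. The limit is 1.51~TeV when the $tZ$ and $tH$ fractions are equal, and 1.58~TeV for the doublet mixture.

Our ATLAS templates omit every event in which exactly one quark decays to $Wb$. Such events make up 45\% of the signal at the weakest point. Publishing the templates for these mixed final states would allow them to be included and should raise the limit further.

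\end{document}
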